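\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{items}{\begin{enumerate}[topsep=3pt,itemsep=2pt,label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\X}{\mathscr X}
\renewcommand{\P}{\mathscr P}
\renewcommand{\O}{\mathscr O}
\newcommand{\rr}{\mathbb R}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\title{On the global structure of \'etale morphisms of $L_\infty$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

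\begin{document}
\sloppy
\maketitle

\begin{abstract}
We classify \'etale fibrations of $L_\infty$-bundles up to isomorphism, without restricting to neighborhoods of classical loci. Each one has a global linear normal form and is determined by a first order invariant, its symbol. For arbitrary fibrations, we give a necessary and sufficient condition for a weak equivalence between them to be homotopic to a global isomorphism, and we classify their models near the classical locus. Finally, we show that a weak equivalence is globally a composition of elementary morphisms if and only if its base map is a homotopy equivalence and a torsion class in relative $KO$-theory vanishes.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

This paper belongs to derived differential geometry, in the model given by $L_\infty$-bundles \cite{BLX1}. We study morphisms over their entire base manifolds, and up to isomorphism.

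An \emph{$L_\infty$-bundle} $\M=(M,L,\lambda)$ consists of a manifold $M$, a graded vector bundle $L=L^1\oplus\dots\oplus L^n$, and operations $\lambda_k:\Sym^kL\to L$ which make the fibers curved $L_\infty[1]$-algebras. The zero set $\pi_0(\M)$ of the curvature $\lambda_0$ is the \emph{classical locus}. Over it, $T\M=TM\oplus L$ is a complex, with differential given by $D\lambda_0$ and $\lambda_1$. A morphism is \emph{\'etale} if it is a quasi-isomorphism on these tangent complexes at every classical point, and a \emph{weak equivalence} if it is also bijective on classical loci. It is a \emph{fibration} if its base map is a submersion and its linear part is surjective. Fibrations which are weak equivalences are called \emph{trivial}.

The main theorem of Behrend, Liao and Xu in \cite[Theorem~2.2]{BLX2} says that a linear \'etale fibration acquires a section once its target is replaced by a locally isomorphic one. The section is composed of a simple embedding and finitely many transfer embeddings. Amorim and Tu \cite{AT} construct homotopy inverses near a point at which a morphism is \'etale, and Carchedi \cite{Car} identifies the localization at the weak equivalences with the $\infty$-category of derived manifolds. These results see only a neighborhood of the classical locus. On its complement, Kotov, Laurent-Gengoux and Salnikov \cite[Section~2]{KLS} show that all operations but the curvature can be removed by a change of coordinates.

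Our main theorem describes the whole fibration and gives a complete invariant for it. Let $p:\M\to\N$ be a fibration, and let $K\subset L$ be the kernel of its linear part. Over $X=p^{-1}(\pi_0(\N))$ the curvature is a section of $K^1$, and over $Z=\pi_0(\M)$ the operation $\lambda_1$ is a differential on $K$. The \emph{symbol} of $p$ consists of the submersion $M\to N$, the bundle $K$, this section and this differential. We call $p$ a \emph{Koszul fibration} if $L=p^*L_\N\oplus K$, and the operations are those of $\N$ together with a section of $K^1$ and a differential on $K$.

\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{main}) {\it Every \'etale fibration $\M\to\N$ is isomorphic, over all of $M$, to a Koszul fibration. Two \'etale fibrations are isomorphic over $\N$ if and only if their symbols are isomorphic. In particular, the set of isomorphism classes of \'etale fibrations over $\N$ depends only on the manifold $N$ and the closed subset $\pi_0(\N)$.}
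\end{trivlist}

The sections of \cite{BLX2} can be read off from the normal form (Remark~\ref{recover}). It also follows that the only obstruction to a global section is topological (Corollary~\ref{sections}).

\subsubsection*{Inverse function theorem}

Next we drop the \'etale hypothesis. The symbol is then no longer a complete invariant, but it supplies exactly what the weak homotopy type forgets. Germs are taken along classical loci, and homotopies between germs are those of \cite{BLX2}.

\begin{trivlist}
\item {\bf Theorem B} (Theorem~\ref{ift}) {\it Let $f:\M\to\M'$ be a germ of a morphism between fibrations over $\N$. Then $f$ is homotopic over $\N$ to the germ of a global isomorphism if and only if there is an isomorphism of symbols which agrees with $f$ on the base modulo the curvature, and on relative tangent complexes up to chain homotopy.}
\item {\bf Theorem C} (Theorem~\ref{models}) {\it Let $\M\to\N$ be a fibration. Every bounded, non-negatively graded complex of topological vector bundles on $\pi_0(\M)$, equipped with a quasi-isomorphism to the relative tangent complex, is realized by a weakly equivalent fibration. The germ of this fibration is unique up to isomorphism.}
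\end{trivlist}

For an \'etale fibration one may take the zero complex in Theorem~C, and this gives the local sections of \cite{BLX2} again. If $\N$ is a point, both theorems are statements about arbitrary $L_\infty$-bundles. For $n=1$ and germs over a fixed base, Theorem~B is related to Mather's $\mathscr C$-equivalence \cite[Proposition~2.3]{Mather} and to \cite[Proposition~7.9]{Spivak}.

\subsubsection*{Elementary morphisms and torsion}

Finally we drop the fibration hypothesis. A graded vector bundle $V$ over $M$, in degrees $\geq0$, defines a \emph{stabilization} $\M\st V$, obtained by adjoining the acyclic complex $V\oplus V[-1]$ to $\M$. Its projection $\pi$ and its zero section $\iota$ will be called \emph{elementary}. (The zero section is a simple embedding followed by a transfer embedding.) The cone of the tangent map of a weak equivalence $f:\M\to\N$ is a graded bundle on $M$ which is an exact complex over $\pi_0(\M)$. It therefore defines a \emph{torsion} class $\tau(f)\in KO(M,\pi_0(\M))$.

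\begin{trivlist}
\item {\bf Theorem D} (Theorem~\ref{simple}) {\it A weak equivalence $f:\M\to\N$ is a composition of elementary morphisms and isomorphisms if and only if $M\to N$ is a homotopy equivalence and $\tau(f)=0$. In this case $f$ is equal to a composition}
$$\M\xrightarrow{\ \iota\ }\M\st V\xrightarrow{\ \cong\ }\N\st W\xrightarrow{\ \pi\ }\N .$$
\end{trivlist}

Every value of the torsion occurs. For example, the systems of equations $x^2-1=0$ on $\rr$ and $x^2-1=xy=0$ on $\rr^2$ are related by a trivial fibration with a global section, but no stabilizations of them are isomorphic (Remark~\ref{example}). The statement of Theorem~D is modeled on Whitehead's simple homotopy theory. When the classical loci are empty it contains Mazur's stable diffeomorphism theorem \cite{Mazur}, whose method enters the proof.

\subsection*{Notations and conventions}

Manifolds are Hausdorff, second countable and without boundary. Dimensions and total ranks are locally constant and bounded. Maps between manifolds or smooth bundles are $C^\infty$ unless we call them continuous. A morphism and its base map are denoted by the same letter. We write $Z=\pi_0(\M)$, and primed letters refer to $\M'$.

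Approximation is meant in the fine $C^0$-topology. We use the following standard facts about a closed subset $Z\subset M$. Continuous sections over $Z$ of a smooth bundle extend to $M$, and can be approximated by smooth sections. Topological subbundles over $Z$ can be approximated by smooth subbundles defined near $Z$. In particular, every topological vector bundle on $Z$ is isomorphic to the restriction of a smooth bundle near $Z$. Fiberwise exact complexes of vector bundles on $Z$ are contractible, so fiberwise quasi-isomorphisms are chain homotopy equivalences.

\section{Preliminaries}

\subsubsection*{Functions}

We describe $\M$ by the sheaf $\A_\M=\Sym L^\vee$ with its $\O_M$-linear differential $Q$; see \cite{BLX1}. On generators of degree $-1$ we have $Qx=\langle x,\lambda_0\rangle$. On the other generators, the linear term of $Q$ is the transpose of $\lambda_1$. The \emph{curvature ideal} is $Q\A_\M^{-1}\subset\O_M$. Every function $a$ vanishing near $Z$ is of the form $Q\zeta$: choose a metric and put $\zeta=a\,(\lambda_0,\cdot)/|\lambda_0|^2$.

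A \emph{graded map} $F:\M\to\M'$ is defined like a morphism, except that $F^*$ need not commute with $Q$. It is invertible if its base map is a diffeomorphism and its linear part $F_1:L\to F^*L'$ is an isomorphism.

For a fibration $p:\M\to\N$ we put $K=\ker p_1$ and $T_p=T_{M/N}\oplus K$. Thus $T_p|_Z$ is the relative tangent complex. Let $\ell:\A_\M^{<0}\to K^\vee$ take the linear term and restrict it to $K$. Every $\O_M$-linear graded section of $\ell$ induces an isomorphism of graded algebras
\begin{equation}\label{split}
p^*\A_\N\otimes\Sym K^\vee\cong\A_\M .
\end{equation}

\subsubsection*{Germs and homotopies}

We shall use the following results.

\begin{thm}[Behrend--Liao--Xu]\label{known}\leavevmode
\begin{items}
\item $L_\infty$-bundles form a category of fibrant objects \cite{BLX1}.
\item Their germs form a category of fibrant objects in which every trivial fibration has a section. In every such category, homotopy is an equivalence relation compatible with composition, and weak equivalences have homotopy inverses \cite[Sections~3.2 and~3.3]{BLX2}.
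\item A weak equivalence induces a quasi-isomorphism on algebras of global functions \cite[Theorem~4.2]{BLX2}.
\end{items}
\end{thm}

By (ii) and the factorization lemma \cite{Brown}, weak equivalences are homeomorphisms on classical loci. Germs of fibrations over a fixed $\N$ again form a category of fibrant objects \cite{Brown} in which trivial fibrations have sections. \emph{Homotopy over $\N$} means homotopy in this category.

The next lemma is classical; compare \cite[Section~2.4]{BLX2}.

\begin{lem}\label{inj}
Suppose that $g:M\to N$ is an immersion at the points of a subset $Z$, and maps $Z$ homeomorphically onto its image. Then $g$ is an injective immersion near $Z$.
\end{lem}
\begin{proof}
Choose metrics. For $P\in Z$, choose $r_P$ such that $g$ is an injective immersion on the ball $B(P,2r_P)$. Choose $\epsilon_P$ such that $Z\cap g^{-1}B(gP,2\epsilon_P)\subset B(P,r_P)$, and put $U_P=B(P,r_P)\cap g^{-1}B(gP,\epsilon_P)$. If $x\in U_P$ and $x'\in U_{P'}$ have the same image, the distance from $P$ to $P'$ is less than $\max(r_P,r_{P'})$. If, say, $r_P\geq r_{P'}$, then $x,x'\in B(P,2r_P)$, so $x=x'$.
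\end{proof}

Consequently, \emph{a weak equivalence whose tangent map is invertible along $Z$ is an isomorphism of germs.}

\subsubsection*{Stabilization}

For a graded bundle $V$, let $\widehat V=V\oplus V[-1]$ be the complex whose differential maps the first summand identically to the second. Every exact complex of vector bundles is of this form.

Let $V$ be a graded bundle over $M$ in degrees $\geq0$. The base of $\M\st V$ is the total space of $V^0$, and its graded bundle is the pullback of $L\oplus V^{\geq1}\oplus V[-1]$. The operations are those of $\M$, with the tautological section of $V^0[-1]$ added to $\lambda_0$ and the differential of $\widehat V$ added to $\lambda_1$. The classical locus is $Z$, and the tangent complex is $T\M\oplus\widehat V$.

\begin{lem}\label{stab}
Let $f:\X\to\M$ be a morphism.
\begin{items}
\item Lifts of $f$ to $\M\st V$ correspond bijectively to bundle maps $\theta:f^*V[-1]^\vee\to\A_\X$ of degree zero.
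\item Every section of $\pi:\M\st V\to\M$ is carried to $\iota$ by an automorphism over $\M$.
\item For every continuous chain map $\psi:T\X\to f^*\widehat V$ over $\pi_0(\X)$, there are lifts of $f$ with tangent map $(Tf,\psi')$, where $\psi'$ is arbitrarily close to $\psi$.
\item The germ of a trivial fibration $\P\to\M$ is isomorphic to that of $\M\st V\to\M$, for some $V$ defined near $Z$.
\end{items}
\end{lem}
\begin{proof}
The fiber coordinates on $V$ are obtained by applying $Q$ to those on $V[-1]$. This gives (i). It follows that $\M\st V$ is an abelian group over $\M$, and translation gives (ii).

A chain map to $\widehat V$ is determined by its component in $V[-1]$, which is an arbitrary graded map. Approximate this component of $\psi$ by a smooth bundle map, and let $\theta$ be its transpose. This proves (iii).

In (iv), the relative tangent complex is exact, so $T\P\cong T\M\oplus\widehat V$ over the classical locus. By (iii), some lift $\P\to\M\st V$ has invertible tangent map. It is an isomorphism of germs.
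\end{proof}

\section{\'Etale fibrations}

\subsection{Statement of the main theorem}

Fix $\N=(N,L_\N,\mu)$. For a submersion $p:M\to N$ we write $X=p^{-1}(\pi_0(\N))$.

\begin{defn}
A \textbf{Koszul datum} $(p,K,u,d)$ consists of a submersion $p:M\to N$, a positively graded bundle $K$ over $M$, a section $u$ of $K^1$, and a bundle map $d:K\to K$ of degree $1$, such that $d^2=0$ and $du=0$. The associated \textbf{Koszul fibration} is the projection
$$(M,\ p^*L_\N\oplus K,\ p^*\mu+u+d)\longrightarrow\N .$$
It is \'etale if and only if
\begin{equation}\label{exact}
0\longrightarrow T_{M/N}\xrightarrow{Du}K^1\xrightarrow{\ d\ }K^2\xrightarrow{\ d\ }\cdots
\end{equation}
is exact at the zeros of $u$ in $X$. We then call the datum \'etale.
\end{defn}

\begin{defn}
The \textbf{symbol} of a fibration $p:\M\to\N$ is the quadruple formed by the base map $p$, the bundle $K=\ker p_1$, the section $u=\lambda_0|_X$ of $K^1|_X$, and the differential $d=\lambda_1$ of $K|_Z$. An \textbf{isomorphism of symbols} $(g,\gamma)$ consists of a diffeomorphism $g:M\to M'$ over $N$ and a \emph{continuous} isomorphism of graded bundles $\gamma:K\to g^*K'$, such that
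$$\gamma u=g^*u'\ \text{ on }X,\qquad \gamma d=d'\gamma\ \text{ on }Z .$$
\end{defn}

The fiber of $p$ through a point of $Z$ lies in $X$, and $u$ vanishes at that point. So $\gamma\circ Du=Du'\circ Dg$ there, although $\gamma$ is only continuous. Hence $(Dg,\gamma):T_p\to g^*T_{p'}$ is an isomorphism of complexes over $Z$. An isomorphism of fibrations induces an isomorphism of symbols, by taking its linear part.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every \'etale fibration $\M\to\N$ is isomorphic over $\N$ to a Koszul fibration, by an isomorphism covering the identity of $M$.
\item Two \'etale fibrations are isomorphic over $\N$ if and only if their symbols are isomorphic.
\end{enumerate}
Thus isomorphism classes of \'etale fibrations over $\N$ correspond bijectively to \'etale Koszul data modulo isomorphism of symbols. This set depends only on the pair $(N,\pi_0(\N))$.
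\end{thm}

The proof has three steps:
\begin{description}
\item[Step 1.] find generators on which $Q$ is linear, over the whole base;
\item[Step 2.] show that a germ of an isomorphism extends globally when its linear part does;
\item[Step 3.] construct such a germ from an isomorphism of symbols.
\end{description}

\subsection{Step 1: the normal form}

Near $Z$ we use Sullivan's method of splitting off a contractible algebra \cite{Sullivan}. We then modify the generators so that their differentials are cut off.

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Write $K_k=(K^k)^\vee$ for $k\geq1$, and $K_0=T_{M/N}^\vee$. Over $Z$ these bundles form an exact complex, with differential $\delta:K_{k+1}\to K_k$. For $k\geq1$, choose a smooth subbundle $C_k\subset K_k$ near $Z$ which is complementary to $\ker\delta$ over $Z$. Then $K_k=C_k\oplus\delta C_{k+1}$ over $Z$.

Let $\sigma_0$ be a section of $\ell$. Over $Z$ we have $\ell Q\sigma_0=\delta$ on $K_{\geq2}$. Hence, on a neighborhood $U$ of $Z$, the map $\ell$ sends
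$$G_k=\sigma_0C_k\oplus Q\sigma_0C_{k+1}\subset\A_\M^{-k}$$
isomorphically onto $K_k$. Note that $QG_{k+1}\subset G_k$. After shrinking $U$, a partition of unity gives a global section $\sigma$ of $\ell$ whose image over $U$ is $\bigoplus G_k$. Over $U$, define $\partial:K_{k+1}\to K_k$, for $k\geq1$, by $Q\sigma=\sigma\partial$.

Choose a function $\kappa$ with support in $U$ and equal to $1$ near $Z$, and choose $\zeta$ with $Q\zeta=1-\kappa$. Put
$$\sigma'=\sigma\ \text{ on }K_1,\qquad \sigma'=\sigma-\zeta\,Q\sigma\ \text{ on }K_{\geq2}.$$
The correction is decomposable, so $\sigma'$ is a section of $\ell$. Over $U$ we have $Q\sigma\partial=Q^2\sigma=0$, and therefore $\sigma'\partial=\sigma\partial$. For $x\in K_{\geq2}$ it follows that, on all of $M$,
$$Q\sigma'x=\kappa\,Q\sigma x=\sigma'(\kappa\,\partial x).$$
Let $d$ be the transpose of $\kappa\partial$, and define $u$ by $\langle x,u\rangle=Q\sigma'x$ for $x\in K_1$. From $Q^2=0$ we get $d^2=0$ and $du=0$. The isomorphism \eqref{split} defined by $\sigma'$ identifies $\M$ with the Koszul fibration of $(p,K,u,d)$.
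\end{proof}

\begin{lem}\label{zeros}
Let $(p,K,u,d)$ be an \'etale Koszul datum. On a neighborhood $U$ of $Z$, the kernels $B^k=\ker(d|_{K^k})$ are subbundles, $dK^k=B^{k+1}$, and $u$ is a section of $B^1$ transverse to the zero section. Its zero set $Y\subset U$ satisfies $Y\cap X=Z$, and $p|_Y$ is a local diffeomorphism.
\end{lem}
\begin{proof}
If $B^{k+1}$ is a subbundle near $Z$, then $d:K^k\to B^{k+1}$ is surjective along $Z$, and hence nearby. The claims on the $B^k$ follow by descending induction. By \eqref{exact}, the map $Du:T_{M/N}\to B^1$ is invertible along $Z$, and hence at all nearby zeros of $u$. This gives the rest.
\end{proof}

\begin{rmk}\label{recover}
In the normal form, a factorization as in \cite[Theorem~2.2]{BLX2} is given by the linear inclusions
$(Y,p^*L_\N)\to(U,p^*L_\N\oplus B^1)\to(M,p^*L_\N\oplus K)$.
\end{rmk}

\subsection{Step 2: extension of germs}

Away from $Z$, multiplication by an element $\zeta$ with $Q\zeta=1$ contracts $\A_\M$. This is the mechanism of \cite[Section~2]{KLS}. We need a relative version of it for morphisms.

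\begin{lem}\label{extend}
Let $F:\M\to\M'$ be a graded map which commutes with $Q$ near $Z$, and satisfies $F_1\lambda_0=F^*\lambda_0'$ everywhere. There is a morphism $G:\M\to\M'$ with the same base map, the same linear part and the same germ as $F$. Moreover:
\begin{items}
\item if $j:\X\to\M$ and $Fj$ are morphisms, then $Gj=Fj$;
\item if $p':\M'\to\N$ is a fibration and $p'F$ is a morphism, we can arrange that $p'G=p'F$.
\end{items}
\end{lem}
\begin{proof}
Let $F$ commute with $Q$ over the open set $U\supset Z$, and choose $\zeta$ with $Q\zeta=1$ outside $U$. Choose a bundle of generators of $\A_{\M'}$. In case (ii), use \eqref{split} to include the generators coming from $\N$. For a generator $x$ of degree $-k$, define by induction on $k$
$$e(x)=G^*Qx-QF^*x,\qquad G^*x=F^*x+\zeta\,e(x).$$
The element $Qx$ lies in the subalgebra generated in degrees $>-k$. By induction, $G^*$ commutes with $Q$ on this subalgebra, and agrees with $F^*$ over $U$. So $e(x)$ is a cocycle which vanishes over $U$. Hence $Q(\zeta e(x))=e(x)$, that is, $QG^*x=G^*Qx$.

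For $k=1$ we have $e(x)=0$ by hypothesis, and for $k\geq2$ the term $\zeta e(x)$ is decomposable. Thus $G_1=F_1$. The same induction shows that $j^*e(x)=0$ in case (i), and that $e(x)=0$ for the generators coming from $\N$ in case (ii).
\end{proof}

\begin{prop}\label{globalize}
Let $p:\M\to\N$ and $p':\M'\to\N$ be fibrations with the same base map $M\to N$, and let $(\id,\gamma)$ be an isomorphism of their symbols. Let $\Phi:\M\to\M'$ be a germ of a morphism over $\N$ covering the identity. Suppose that, at each point of $Z$, the line segment from $\Phi_1|_K$ to $\gamma$ consists of isomorphisms. Then $\Phi$ is the germ of a global isomorphism over $\N$ covering $\id_M$.
\end{prop}
\begin{proof}
The condition on segments holds near $Z$, and both maps take $u$ to $u'$ on $X$. Interpolating with a cutoff function, we may assume that $\gamma=\Phi_1|_K$ near $Z$. Choose a continuous function $\epsilon>0$ such that linear maps within $\epsilon$ of $\gamma$ are invertible. We claim that there is a smooth graded bundle map $\phi:L\to L'$ with
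$$p'_1\phi=p_1,\qquad \phi\lambda_0=\lambda_0',\qquad \bigl\|\phi|_K-\gamma\bigr\|<\epsilon .$$
These conditions are convex, so it is enough to satisfy them locally. Near $Z$ take $\Phi_1$.

At a single point $P\notin Z$ there is a solution with $\phi|_K=\gamma$. Indeed, if $P\in X$, the second equation is $\gamma u=u'$; otherwise $\lambda_0(P)\notin K$, and we are free to prescribe its image. Extend this solution smoothly, subject to the first equation. Then add $(\lambda_0'-\phi\lambda_0)\otimes\zeta$, where $\langle\zeta,\lambda_0\rangle=1$ near $P$. The added term has values in $K'$ and vanishes at $P$, so all three conditions hold near $P$. This proves the claim.

By \eqref{split}, a graded map over $\N$ covering $\id_M$ can be prescribed freely on the generators $K'^\vee$. Cutting off the nonlinear terms of $\Phi$, we obtain such a map with linear part $\phi$ and germ $\Phi$. Lemma~\ref{extend} corrects it to a morphism over $\N$. This is an isomorphism because $\phi$ is.
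\end{proof}

\subsection{Step 3 and the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Let $(g,\gamma)$ be an isomorphism of symbols. We may assume that $M=M'$ and $g=\id$. By part (1), we may also assume that the fibrations come from Koszul data $(p,K,u,d)$ and $(p,K',u',d')$. Let $Y$ and $Y'$ be as in Lemma~\ref{zeros}.

\smallskip\noindent\textbf{Claim.} We may assume that $Y=Y'$ near $Z$.

The fiberwise exponential map gives a tubular neighborhood $\varrho:T\to Y$ with $p\varrho=p$. The map $\varrho:Y'\cap T\to Y$ is a local diffeomorphism, and is the identity on $Z$. By Lemma~\ref{inj}, near $Z$ the submanifold $Y'$ is the graph of a section $s$ of $T$, and $s|_Z=0$.

Choose a fiber metric such that the closure in $M$ of the unit disc bundle over a small neighborhood of $Z$ lies in $T$. Cut off $s$ so that it is supported in this neighborhood and is uniformly small. Let $\kappa(r)$ be $1$ near $r=0$ and $0$ for $r\geq1$. Then
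$$h_t(v)=v+t\,\kappa(|v|)\,s(\varrho v)$$
extends by the identity to an isotopy of $M$ over $N$, and $h_1$ carries $Y$ to $Y'$ near $Z$. The isotopy fixes $X$ pointwise, since $\varrho(X\cap T)=Z$. Parallel transport gives an isomorphism $K'\cong h_1^*K'$ which is the identity over $X$. So we may replace $\M'$ by $h_1^*\M'$, and the claim follows.

\smallskip
The components of $u$ generate the ideal of $Y$ near $Z$. Hence $u'=\beta u$ for a smooth map $\beta:B^1\to B'^1$ defined near $Z$. Differentiating along the fibers of $p$, we find that $\beta=\gamma$ on $B^1|_Z$. Choose complements $K^k=B^k\oplus C^k$. On $C^k$, let $\beta$ be a smooth approximation of $\gamma$. On $B^{k+1}=dC^k$, put $\beta(dc)=d'\beta(c)$. Then $\beta:K\to K'$ is a chain map near $Z$ with $\beta u=u'$. Along $Z$ it is as close to $\gamma$ as we wish, because $\gamma$ is a chain map there. Proposition~\ref{globalize} now applies to the linear morphism $\Phi=\id\oplus\beta$.
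\end{proof}

\begin{cor}\label{sections}
An \'etale fibration $p:\M\to\N$ has a global section if and only if $M\to N$ has a continuous section which maps $\pi_0(\N)$ into $\pi_0(\M)$.
\end{cor}
\begin{proof}
Necessity is clear. Conversely, let $s_0$ be such a section, and assume that $p$ is Koszul. Lemma~\ref{inj}, applied to $p|_Y$, gives a smooth section near $\pi_0(\N)$ with values in $Y$, equal to $s_0$ on $\pi_0(\N)$. Approximate $s_0$ by a global smooth section $s$ with this germ. (Embed $M$ in $N\times\rr^m$ over $N$, approximate there, and retract fiberwise.) Then $s^*u$ vanishes near $\pi_0(\N)$, so there is $\zeta\in\Gamma(\A_\N^{-1})$ with $Q\zeta=1$ on its support. Send $x\in s^*K_1$ to $\langle x,s^*u\rangle\zeta$, and $s^*K_{\geq2}$ to zero. Since $du=0$, this defines a section of $p$.
\end{proof}

\begin{cor}\label{vb}
Let $p:\M\to\N$ be a trivial fibration whose base map is a vector bundle, with $Z$ contained in the zero section $N\subset M$. Suppose that there is a continuous graded isomorphism $\alpha:T_p|_N\to\widehat V$ which is a chain map over $Z$. Then $\M\cong\N\st V$ over $\N$.
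\end{cor}
\begin{proof}
We may assume that $V^0$ is the bundle $M\to N$ and that $\alpha$ is the identity in degree $0$. Identify $K$ with $p^*(K|_N)$. For $v\in X=V^0|_Z$ put
$$u_t(v)=t^{-1}u(tv)\quad(0<t\leq1),\qquad u_0(v)=Du(v).$$
These sections vanish only on $Z$. Near $Z$ we have, locally uniformly, $|u_t(v)|\geq c|v|$ with $c>0$, and $\dot u_t(v)=O(|v|^2)$. So the endomorphisms $a_t=\dot u_t\,(u_t,\cdot)/|u_t|^2$ of $K^1$ extend continuously by zero over $Z$. Extend them continuously to $[0,1]\times M$, and solve $\dot\gamma_t=a_t\gamma_t$ with $\gamma_0=\id$. Then $\gamma_1u_0=u$ on $X$, and $\gamma_1=\id$ on $Z$. Thus $\alpha\gamma_1^{-1}$ is an isomorphism from the symbol of $p$ to that of $\N\st V$, and Theorem~\ref{main} applies.
\end{proof}

\section{Inverse function theorem and arbitrary fibrations}

In this section $p:\M\to\N$ and $p':\M'\to\N$ are any two fibrations. For a germ $f:\M\to\M'$ over $\N$, we regard $Tf$ as a chain map $T_p\to f^*T_{p'}$ over $Z$. Two maps $f,g:M\to M'$, defined near $Z$, are \textbf{congruent} if $f^*a-g^*a$ lies in the curvature ideal for all $a\in C^\infty(M')$. Congruent maps agree on $Z$.

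\subsection{The effect of a homotopy}

\begin{prop}\label{deform}
Let $f:\M\to\M'$ be a germ of a morphism over $\N$. Write $\simeq$ for homotopy over $\N$.
\begin{items}
\item If $f'\simeq f$, then $f'$ is congruent to $f$, and $Tf'$ is chain homotopic to $Tf$.
\item Every continuous chain map which is chain homotopic to $Tf$ can be approximated by maps $Tf'$ with $f'\simeq f$.
\item Every map $g:M\to M'$ over $N$ which is congruent to $f$ is, near $Z$, the base map of some $f'\simeq f$.
\end{items}
\end{prop}
\begin{proof}
Let $\M'\xrightarrow{c}\P\xrightarrow{(e_0,e_1)}\M'\times_\N\M'$ be a path space object. The weak equivalence $c$ induces a chain homotopy equivalence of relative tangent complexes. By Theorem~\ref{known}\,(iii), it also induces an isomorphism on functions modulo the curvature ideal. Since $e_0c=e_1c$, assertion (i) holds for $e_0$ and $e_1$, and hence in general.

The projection $\M\times_{\M'}\P\to\M$ is a trivial fibration, with section $(\id,cf)$. By Lemma~\ref{stab} we may identify it with $\pi:\M\st V\to\M$, and its section with $\iota$. Then $e_1$ becomes a germ $e:\M\st V\to\M'$ such that $e\iota=f$ and
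$$(\pi,e):\M\st V\longrightarrow\M\times_\N\M'$$
is a fibration. In particular, $Te$ restricts to a surjective chain map $\widehat V\to f^*T_{p'}$. For every section $s$ of $\pi$ we have $es\simeq f$.

To prove (ii), let the given chain map be $Tf+d'h+hd$. Lift $h$ to $\widehat V$, and extend the lift to a map $\tilde h:T\M\to\widehat V$ of degree $-1$. By Lemma~\ref{stab}\,(iii), there is a section $s$ with tangent map close to $(\id,d\tilde h+\tilde hd)$. Take $f'=es$.

To prove (iii), choose a smooth subbundle $V'\subset V^0$ which $Te$ maps isomorphically to $f^*T_{M'/N}$ along $Z$. By Lemma~\ref{inj}, the map $(\pi,e):V'\to M\times_NM'$ is an open embedding near $Z$. Let $\Xi$ be its inverse, and put $v(x)=\Xi(x,g(x))$. We have $\Xi(x,f(x))=0$, and $g$ is congruent to $f$. By Hadamard's lemma, the components of the section $v$ lie in the curvature ideal. So $v=\theta\lambda_0$ for a bundle map $\theta:L^1\to V^0$ defined near $Z$. The section $s$ of $\pi$ defined by the transpose of $\theta$ has base map $v$, and $es$ has base map $g$.
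\end{proof}

\subsection{The inverse function theorem}

\begin{thm}\label{ift}
Let $f:\M\to\M'$ be a germ of a morphism over $\N$, and let $g:M\to M'$ be a diffeomorphism over $N$. The following are equivalent.
\begin{items}
\item The germ $f$ is homotopic over $\N$ to the germ of a global isomorphism $\M\to\M'$ over $\N$ with base map $g$.
\item The map $g$ is congruent to $f$, and there is an isomorphism of symbols $(g,\gamma)$ such that $(Dg,\gamma)$ is chain homotopic to $Tf$ over $Z$.
\end{items}
\end{thm}
\begin{proof}
Proposition~\ref{deform}\,(i) shows that (i) implies (ii). Assume (ii). By parts (iii) and (i) of that proposition, we may suppose that $f$ has base map $g$. Identify $M'$ with $M$ by $g$. Then $\M$ and $\M'$ are fibrations over $\N_M=(M,p^*L_\N,p^*\mu)$, with relative tangent complexes $K$ and $K'$, and $f$ is a germ over $\N_M$.

Over $Z$, write $(\id,\gamma)-Tf=d'h+hd$. Let $h^1:K^1\to T_{M/N}$ be the lowest component of $h$, and put $h'=h-h^1$. In degree zero the equation reads $h^1d=0$. So the endomorphism $\eta=dh^1$ of $K^1$, extended by zero to $K$, satisfies $\eta^2=0$. Also $\gamma\eta=d'h^1$, because $\gamma d=d'$ on $T_{M/N}$. Therefore
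$$\gamma(1-\eta)-f_1|_K=d'h'+h'd$$
as maps $K\to K'$. By Proposition~\ref{deform}\,(ii), applied over $\N_M$, there is a germ $\Phi$ homotopic to $f$ over $\N_M$ with $\Phi_1|_K$ close to $\gamma(1-\eta)$ along $Z$.

All the maps $\gamma(1-t\eta)$ are invertible. So, for a good enough approximation, the segment from $\Phi_1|_K$ to $\gamma$ consists of isomorphisms. By Proposition~\ref{globalize}, $\Phi$ extends to a global isomorphism.

Finally, a homotopy over $\N_M$ gives one over $\N$. Indeed, if $\P$ is a path space object over $\N_M$, we obtain one over $\N$ by factoring $\P\to\M'\times_\N\M'$ into a weak equivalence and a fibration.
\end{proof}

\begin{rmk}
The diffeomorphism $g$ has to be part of the data. For the $L_\infty$-bundles $(M,\rr[-1],1)$, which have empty classical locus, the isomorphism problem is the diffeomorphism problem for manifolds.
\end{rmk}

\subsection{Models with prescribed tangent complex}

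\begin{thm}\label{models}
Let $p:\M\to\N$ be a fibration. Let $E$ be a bounded complex of topological vector bundles on $Z$, in degrees $\geq0$, and let $\varepsilon:E\to T_p|_Z$ be a quasi-isomorphism.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are a fibration $p':\M'\to\N$, a weak equivalence $f':\M'\to\M$ over $\N$, and an isomorphism of complexes $\alpha':T_{p'}\to E$ over $\pi_0(\M')\cong Z$, such that $\varepsilon\alpha'$ is chain homotopic to $Tf'$.
\item If $(\M'',f'',\alpha'')$ is a second such triple, there is an isomorphism of germs $\Phi:\M'\to\M''$ over $\N$ such that $f''\Phi$ is homotopic to $f'$ over $\N$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We work near $Z$. Choose $V$ with $V[-1]|_Z\cong E^{\geq1}$. This isomorphism determines a chain map $E\to\widehat V$. Together with $\varepsilon$ it gives a quasi-isomorphism $E\to T_p\oplus\widehat V$. The latter is injective in positive degrees by construction, and in degree zero because $\varepsilon$ is injective on $H^0$. Replacing $\M$ by $\M\st V$, we may assume that $\varepsilon$ is injective. Its cokernel is exact, so $T_p|_Z=E\oplus C$ with $C$ an exact subcomplex.

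Write $C\cong\widehat W|_Z$. Being contractible, $C$ is a retract of $T\M|_Z$. By Lemma~\ref{stab}\,(iii), there is a section $s$ of $\M\st W\to\M$ with tangent map $(\id,\psi)$ such that $\psi|_C$ is invertible. Consider the ideal of $\A_\M$ generated by the pullbacks under $s$ of the fiber coordinates of $\widehat W$. It is stable under $Q$. Since $\psi$ is surjective, its generators of degree zero cut out a submanifold containing $Z$, and the others are part of a system of generators of $\A_\M$.

The ideal therefore defines an $L_\infty$-bundle $\M'\subset\M$ with classical locus $Z$ and tangent complex $\ker\psi$. This complex is complementary to $C$, and $C\subset T_p$. Hence the inclusion $f'$ is a weak equivalence, and $\M'\to\N$ is a fibration after shrinking. The projection along $C$ is an isomorphism $\alpha':T_{p'}\to E$. The difference $Tf'-\varepsilon\alpha'$ factors through $C$, so it is null-homotopic.

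(2) By Theorem~\ref{known}\,(ii), there is a germ $\Phi$ over $\N$ with $f''\Phi\simeq f'$. It is a weak equivalence. By Proposition~\ref{deform}\,(i), $T\Phi$ is chain homotopic to the isomorphism $(\alpha'')^{-1}\alpha'$. By Proposition~\ref{deform}\,(ii), we may change $\Phi$ by a homotopy so that $T\Phi$ is invertible. Then $\Phi$ is an isomorphism of germs.
\end{proof}

For example, suppose that the cohomology of $T_p$ has locally constant dimension in each degree. Taking $E=H^*(T_p)$, we obtain a model of $p$ which is minimal along the whole classical locus, and whose germ is unique up to isomorphism.

\section{Elementary morphisms}

\subsection{The torsion of a weak equivalence}

We use the difference construction of Atiyah, Bott and Shapiro \cite[Part~II]{ABS}. Since our pairs $(M,Z)$ need not be compact, we recall the arguments. Bundles and bundle maps in this subsection are continuous.

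The group $KO(M,Z)$ consists of triples $(E,F,\alpha)$, where $E$ and $F$ are vector bundles on $M$ and $\alpha:E|_Z\to F|_Z$ is an isomorphism. Two triples are identified if they become isomorphic after adding triples of the form $(G,G,\id)$. Thus a triple represents zero if and only if $\alpha\oplus\id_{\rr^k}$ extends to an isomorphism over $M$, for some $k$. A path $\alpha_t$ which is continuously differentiable in $t$ gives isomorphic triples: extend $\dot\alpha_t\alpha_t^{-1}$ to $M$ and integrate. The usual rotation then shows that $(F,E,\alpha^{-1})$ is inverse to $(E,F,\alpha)$.

A \textbf{relative complex} is a graded bundle $E$ on $M$ with an exact differential $d$ on $E|_Z$. Choose $s$ with $ds+sd=1$. Then $(d+s)^2=1+s^2$ is invertible, and we put
$$\chi(E)=[E^{\rm even},E^{\rm odd},d+s]\in KO(M,Z).$$
This does not depend on $s$, since the choices form a convex set. A short exact sequence of relative complexes splits over $Z$ as a sequence of complexes, and the splitting extends to $M$ as a graded map. So $\chi$ is additive. It vanishes on the complexes $\widehat V$. It also vanishes on the cone of an identity map, as one sees by scaling the internal differential to zero.

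\begin{defn}
The \textbf{torsion} of a weak equivalence $f:\M\to\N$ is
$$\tau(f)=\chi\bigl(\Cone(Tf:T\M\to f^*T\N)\bigr)\in KO(M,Z).$$
\end{defn}

If $Tf$ is injective over $M$, then $\tau(f)=\chi(\operatorname{coker}Tf)$. If $f$ is a fibration, then $\tau(f)=\chi(T_f[1])$. Hence isomorphisms and elementary morphisms have zero torsion. The standard exact sequence
$0\to\Cone\phi\to\Cone(\psi\phi)\oplus\Cone(\id)\to\Cone\psi\to0$ gives
\begin{equation}\label{comp}
\tau(gf)=\tau(f)+f^*\tau(g).
\end{equation}

\begin{lem}\label{zero}
Let $E$ be a relative complex in degrees $0,\dots,n$, where $n\geq1$, with $\chi(E)=0$. Then $E\oplus\widehat W\cong\widehat V$ for graded bundles $V$ and $W$ on $M$ in degrees $0,\dots,n-1$, with $W$ trivial.
\end{lem}
\begin{proof}
For $n=1$ this is the description of the zero class given above. Let $n\geq2$. Extend a right inverse of $d:E^{n-1}|_Z\to E^n|_Z$ to a bundle map $s$ over $M$. Choose a bundle embedding $w:E^n\to M\times\rr^m$ and a function $\rho$ with zero set $Z$. Add the complex $\rr^m\xrightarrow{\id}\rr^m$ to $E$ in degrees $n-2$ and $n-1$, and replace $s$ by $(s,\rho w)$. Now $s$ is injective everywhere.

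The left inverses of $s$ form an affine bundle, so $d$ extends to a left inverse over $M$. Its kernel, together with the terms of lower degree, is a relative complex $E'$ in degrees $\leq n-1$. We have $E\cong E'\oplus(E^n\xrightarrow{\id}E^n)$. Thus $\chi(E')=0$, and we conclude by induction.
\end{proof}

\begin{thm}\label{simple}
For a weak equivalence $f:\M\to\N$, the following are equivalent.
\begin{items}
\item The morphism $f$ is a finite composition of elementary morphisms and isomorphisms.
\item The base map $M\to N$ is a homotopy equivalence, and $\tau(f)=0$.
\item There is an isomorphism $\Phi:\M\st V\to\N\st W$, with $W$ trivial, such that $f=\pi\Phi\iota$.
\end{items}
If $L$ and $L_\N$ vanish in degrees $>n$, where $n\geq1$, the stabilizations in \textup{(iii)} can be chosen with the same property.
\end{thm}

\subsection{A topological lemma}

The following is a relative form of Mazur's theorem \cite{Mazur}; see also \cite{Sieb}. It is proved by the classical method of engulfing and monotone unions. We give the proof because our submanifold need not be compact.

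\begin{lem}\label{mazur}
Let $M\subset N$ be a closed embedding of manifolds which is a homotopy equivalence. For large $k$, there is a vector bundle structure $N\times\rr^k\to M$ with zero section $M\times0$.
\end{lem}
\begin{proof}
Choose a closed embedding $w:N\to\rr^{k-1}$. Let $E$ be the normal bundle of $M=M\times0$ in $N'=N\times\rr^k$. By a \emph{tube} we mean an open embedding $E\to N'$ which induces the identity on $M$ and on its normal bundle.

\smallskip\noindent\textbf{Claim 1.} Every compact set $D\subset N'$ lies in the image of a tube.

Let $a$ be a tube, and put $T=\{x\in N:(x,0)\in a(E)\}$. Let $c_t$ be a strong deformation retraction of $N$ onto $M$. The points $x$ whose whole path $c_t(x)$ lies in $T$ form a neighborhood of $M$. Choose $\kappa:N\to[0,1]$ equal to $0$ near $M$ and to $1$ outside this neighborhood. Smoothing the homotopy $c_{t\kappa(x)}(x)$, we obtain a smooth homotopy $r_t$ which is stationary near $M$, with $r_0=\id$ and $r_1(N)\subset T$.

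Let $\rho\geq0$ be a smooth function with zero set $M$, and put $\beta=(\rho,\rho w):N\to\rr^k$. Let $D_0$ be the projection of $D$ to $N$. For small $\epsilon>0$, the maps $e_t=(r_t,\epsilon\beta)$ satisfy $e_1(D_0)\subset a(E)$.

The map $(t,x)\mapsto(t,e_t(x))$ is a closed embedding of $[0,1]\times(N\setminus M)$ in $[0,1]\times N\times\{v_1>0\}$, where $v_1$ is the first coordinate on $\rr^k$. Multiply the velocity $\dot e_t(x)$ by a compactly supported function of $x$ which is $1$ on $D_0$. The result has compact support on this submanifold, because $r_t$ is stationary near $M$. Extend it to a time-dependent vector field with compact support in $N\times\{v_1>0\}$. Its flow gives a diffeomorphism $h$ of $N'$ which fixes $M$ and satisfies $he_0=e_1$ on $D_0$.

For $\delta>0$ put $H(x,v)=h(x,\delta v+\epsilon\beta(x))$. This diffeomorphism fixes $M$, and maps $D$ into $a(E)$ if $\delta$ is small. After composition with a linear automorphism of $E$, the embedding $H^{-1}a$ is the required tube.

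\smallskip\noindent\textbf{Claim 2.} Given a tube $a$ and compact sets $C\subset E$ and $D\subset N'$, there is a tube which agrees with $a$ on $C$ and whose image contains $D$.

By Claim~1, there is a tube $b$ whose image contains $D$ and $a([0,1]\cdot C)$. On the open set $\{v\in E: a([0,1]\cdot v)\subset b(E)\}$, which contains $C$, consider $g_t(v)=t^{-1}\,b^{-1}a(tv)$. This extends to $t=0$ as a smooth isotopy of open embeddings, from the inclusion to $b^{-1}a$. Each $g_t$ induces the identity on $M$ and on its normal bundle. Multiply the velocity field by a compactly supported function equal to $1$ near the track of $C$. The resulting flow still induces the identity on $M$ and on its normal bundle, and its time one map $h$ equals $b^{-1}a$ on $C$. Take $bh$.

\smallskip
Exhaust $N'$ by compact sets $D_i$. By Claim~2, we can choose inductively tubes $a_i$ and a compact exhaustion $C_i$ of $E$, with $C_i\subset\operatorname{int}C_{i+1}$, such that $a_i(C_i)\supset D_i$ and $a_{i+1}=a_i$ on $C_i$. The limit of the $a_i$ is a diffeomorphism $E\to N'$.
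\end{proof}

\subsection{Proof of Theorem~\ref{simple}}

Clearly (iii) implies (i), and (i) implies (ii) by \eqref{comp}. Assume (ii).

\smallskip\noindent\textbf{Step 1: an embedding.}
By Lemma~\ref{stab}\,(i), a finite list of global functions on $\M$, of degrees $-1,\dots,-n$, defines a lift $j:\M\to\N\st W$ of $f$. Here $W$ is trivial and lies in degrees $0,\dots,n-1$. Start with a list which spans $L^\vee$, so that $j_1$ is injective. The base map $j$ is an immersion along $Z$, because $Tf$ is injective on $H^0=\ker D\lambda_0$. By Lemma~\ref{inj}, it is an injective immersion on a neighborhood $U$ of $Z$.

We may assume that $f$ is proper on $\overline U$. Indeed, let $a:M\to[0,\infty)$ be a proper function. Since $f|_Z$ is a closed embedding, there is a continuous function $b$ on $N$ with $bf=a$ on $Z$. Then $f$ is proper on $\{a\leq bf+1\}$.

Choose a closed embedding $w:M\to\rr^m$, and a function $\rho$ which is $0$ near $Z$ and $1$ outside $U$. The components of $(\rho,\rho w)$ vanish near $Z$, so each is of the form $Q\zeta$. Add these $\zeta$ to the list. The base map of $j$ is now a closed embedding.

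\smallskip\noindent\textbf{Step 2: the normal complex.}
The morphism $j$ is a weak equivalence, and its base map is a homotopy equivalence. By \eqref{comp}, the relative complex $\nu=\operatorname{coker}Tj$ satisfies $\chi(\nu)=\tau(f)=0$. Adding zeros to the list adds complexes $\widehat{W'}$, with $W'$ trivial, to $\nu$. So by Lemma~\ref{zero} we may assume that $\nu\cong\widehat V$, with $V$ in degrees $0,\dots,n-1$.

Add further zeros of degree $-1$. By Lemma~\ref{mazur}, we may then assume that the base of $\N'=\N\st W$ is a vector bundle $\varrho:E\to M$ with zero section $j$. We write $\N'=(E,L',\lambda')$.

\smallskip\noindent\textbf{Step 3: a retraction.}
The map $j^*:\Gamma(\A_{\N'})\to\Gamma(\A_\M)$ is surjective. By Theorem~\ref{known}\,(iii), its kernel $I$ is acyclic. Through $\varrho$, it is a map of $C^\infty(M)$-algebras. We construct a $C^\infty(M)$-linear section $r^*$ of it, compatible with $Q$, by induction on the degree of the generators.

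The module $\Gamma((L^k)^\vee)$ is projective, so it has a linear lift $x\mapsto\tilde x$. The element $Q\tilde x-r^*Qx$ is a cocycle in $I$. By acyclicity and projectivity, it equals $Qy(x)$ for a linear map $y$ with values in $I$. Put $r^*x=\tilde x-y(x)$. This defines a morphism $r:\N'\to\M$ covering $\varrho$, with $rj=\id$.

\smallskip\noindent\textbf{Step 4: a fibration.}
The linear part $r_1$ is surjective along $M$. Choose a metric on $E$ such that it is surjective on the disc bundle of radius $2$. Let $e_t:E\to E$ be a radial isotopy, fixed on the unit disc bundle, with $e_0=\id$ and $|e_1|<2$.

The curvature $\lambda'_0$ has no zeros on $E\setminus M$, so it is parallel there for some connection on $L'$ preserving the grading. Parallel transport along $e_t$ gives an isomorphism $L'\to e_1^*L'$ which preserves the curvature and is the identity on the unit disc bundle. Let $F:\N'\to\N'$ be the linear graded map covering $e_1$ which it defines.

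Lemma~\ref{extend}, applied to $rF$, gives a morphism $r':\N'\to\M$ covering $\varrho$, with surjective linear part and with $r'j=\id$. So $r'$ is a trivial fibration, and $T_{r'}|_M\cong\nu\cong\widehat V$. By Corollary~\ref{vb}, there is an isomorphism $\Phi:\M\st V\to\N'$ over $\M$. By Lemma~\ref{stab}\,(ii), we may assume that $\Phi\iota=j$. Then $f=\pi j=\pi\Phi\iota$. \qed

\subsection{Consequences}

\begin{prop}\label{realize}
For every $\xi\in KO(N,\pi_0(\N))$, there is a trivial fibration $p:\M\to\N$ with a section, whose base map is a vector bundle, such that $\tau(p)=p^*\xi$.
\end{prop}
\begin{proof}
Write $-\xi=[E,F,\alpha]$. By approximation, we may assume that $\alpha$ is the restriction of a smooth bundle map over $N$. Take the Koszul fibration with base $p:E\to N$, with $K=p^*F[-1]$ and $u(v)=\alpha v$, together with its zero section.
\end{proof}

\begin{rmk}\label{example}
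Let $\N=(\rr,\rr[-1],x^2-1)$ and $\M=(\rr^2,\rr^2[-1],(x^2-1,xy))$. The projection $\M\to\N$ is a trivial fibration, with the section $y=0$. Both relative groups are $\mathbb Z/2$, detected by the product of the signs of $\det\alpha$ at the two classical points. Both tangent complexes are exact, so every weak equivalence $f:\M\to\N$ has $\tau(f)=f^*\chi(T\N)-\chi(T\M)$. The Jacobian determinants are $2x$ and $2x^2$, so $\tau(f)\neq0$. Hence no stabilization of $\M$ is isomorphic to one of $\N$.
\end{rmk}

\begin{cor}
Two $L_\infty$-bundles $\M$ and $\N$ have isomorphic stabilizations if and only if there are a germ of a weak equivalence $\varphi:\M\to\N$ and a continuous homotopy equivalence $g:M\to N$, with $g|_Z=\varphi|_Z$, such that $\chi(T\M[1]\oplus g^*T\N)=0$. Here the differential over $Z$ is that of $\Cone(T\varphi)$.
\end{cor}
\begin{proof}
Given an isomorphism $\Phi$ of stabilizations, use $\pi\Phi\iota$. Conversely, replace $g$ by a close smooth approximation which equals $\varphi$ near $Z$. This changes $g^*T\N$ only by an isomorphism which is the identity over $Z$. Since $\lambda_0$ has no zeros outside $Z$, a partition of unity gives a graded map $F$ covering $g$, with germ $\varphi$, whose linear part preserves the curvature. Lemma~\ref{extend} turns it into a weak equivalence, to which Theorem~\ref{simple} applies.
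\end{proof}

Finally, the normal form of Theorem~\ref{main} extends to all \'etale morphisms.

\begin{cor}
Every \'etale morphism $f:\M\to\N$ is equal to the composition of a zero section $\iota:\M\to\M\st V$, an isomorphism, and an \'etale Koszul fibration.
\end{cor}
\begin{proof}
By the factorization lemma \cite{Brown}, $f=ps$, where $p$ is a fibration and $s$ is a section of a trivial fibration $q:\P\to\M$. Restrict $\P$ to a tubular neighborhood of $s(M)$, so that the base map of $s$ is a homotopy equivalence. Apply Proposition~\ref{realize} to $\P$ and $\xi=q^*\tau(s)$. We obtain a trivial fibration $q':\P'\to\P$ with a section $s'$, and \eqref{comp} gives $\tau(s's)=0$. By Theorem~\ref{simple}, $s's=\pi\Phi\iota$. Thus $f=(pq'\pi\Phi)\,\iota$. The morphism in parentheses is an \'etale fibration, and Theorem~\ref{main}\,(1) applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} L.~Amorim and J.~Tu, \emph{The inverse function theorem for curved L-infinity spaces}, J. Noncommut. Geom. \textbf{16} (2022), 1445--1477.

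\bibitem{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{BLX1} K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{Differential graded manifolds of finite positive amplitude}, Int. Math. Res. Not. (2024); arXiv:2307.10242.

\bibitem{BLX2} K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{On the structure of \'etale fibrations of $L_\infty$-bundles}, arXiv:2307.08179.

\bibitem{Brown} K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{Car} D.~Carchedi, \emph{Derived manifolds as differential graded manifolds}, arXiv:2303.11140.

\bibitem{KLS} A.~Kotov, C.~Laurent-Gengoux and V.~Salnikov, \emph{Normal forms of $\mathbb Z$-graded $Q$-manifolds}, arXiv:2212.05579.

\bibitem{Mather} J.~N.~Mather, \emph{Stability of $C^\infty$ mappings, III: finitely determined map-germs}, Publ. Math. IH\'ES \textbf{35} (1968), 127--156.

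\bibitem{Mazur} B.~Mazur, \emph{Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{67} (1961), 377--384.

\bibitem{Sieb} L.~C.~Siebenmann, \emph{On detecting open collars}, Trans. Amer. Math. Soc. \textbf{142} (1969), 201--227.

\bibitem{Spivak} D.~I.~Spivak, \emph{Derived smooth manifolds}, Duke Math. J. \textbf{153} (2010), 55--128; arXiv:0810.5174.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
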